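\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sfD}{\mathsf D}
\newcommand{\into}{\int_\om}
\newcommand{\intt}{\int_{\T^d}}
\newcommand{\intr}{\int_{\R^d}}

\title[Sharp existence theory for a barotropic BGK model]{A sharp existence criterion, uniqueness and exponential relaxation for a BGK model of barotropic gas dynamics}
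\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We characterize the initial data for which Bouchut's BGK model of barotropic gas dynamics has a weak solution. For every dimension $d$, every $\gamma\in(1,\frac{d+2}d]$, and every nonnegative initial measure with finite mass and first velocity moment, a solution with bounded first moment exists if and only if the density of the freely transported datum belongs to $L^{(\gamma+1)/2}$ in space and time. This removes the finite energy and finite entropy assumptions from the theorems of Choi--Hwang and Koo--Song. On the torus we also prove uniqueness for large data whose free flow has bounded moments and no vacuum. Finally, unless $(d,\gamma)=(1,3)$, all finite entropy solutions on the torus relax exponentially, at a rate depending on the datum only through its mass.
\end{abstract}

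\maketitle
\tableofcontents

\section{Introduction}

BGK models \cite{BGK54} replace the collisions in a gas by relaxation towards a local equilibrium, and the choice of equilibrium determines the fluid system obtained in the hydrodynamic limit. This paper concerns the model that Bouchut \cite{B99} designed for the barotropic Euler equations:
\begin{equation}\label{BGK}
\pa_tf+v\cdot\nabla_xf=M[f]-f,\qquad f|_{t=0}=f_0,\qquad (x,v,t)\in\om\times\R^d\times\R_+ .
\end{equation}
Throughout, $d\ge1$, the domain $\om$ is $\R^d$ or $\T^d=\R^d/\Z^d$, and
\[
1<\gamma\le\frac{d+2}d,\qquad \theta:=\frac{\gamma-1}2,\qquad n:=\frac1\theta-d\ge0 .
\]
Macroscopic states $U=(\rho,m)$ lie in the convex cone $\cK:=((0,\infty)\times\R^d)\cup\{0\}$. To each of them we attach
\begin{equation}\label{Max}
u:=\frac m\rho,\qquad r:=a\rho^\theta,\qquad \lambda:=|u|+r,\qquad M[U](v):=c\left(r^2-|v-u|^2\right)_+^{n/2},
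\end{equation}
with the conventions $u=0$ if $U=0$, and $(s)_+^0=\one_{s>0}$. Here $a^2=\frac{2\gamma}{\gamma-1}$ if $n>0$, while $a^{-d}$ is the volume $|\mathbb B|$ of the unit ball if $n=0$. The constant $c$ is determined by $\intr(1,v)M[U]\,dv=U$, so that $c=1$ if $n=0$. Note that $|v|\le\lambda$ on the support of $M[U]$. The equilibrium function in \eqref{BGK} is
\[
M[f]:=M[U_f],\qquad U_f=(\rho_f,m_f):=\intr(1,v)f\,dv .
\]

The kinetic and macroscopic entropies of the model are
\[
H(f,v)=\begin{cases}\frac{|v|^2}2f&\text{if }n=0,\\[1mm]
\frac{|v|^2}2f+\frac1{2c^{2/n}}\frac{f^{1+2/n}}{1+2/n}&\text{if }n>0,\end{cases}
\qquad\quad \eta(U)=\frac12\rho|u|^2+\frac{C_d}{\gamma-1}\rho^\gamma,
\]
where $C_d=1$ if $n>0$ and $C_d=a^2/(d+2)$ if $n=0$. They are linked by the minimization principle \cite{B99}: if $f\ge0$, $(1+|v|)f\in L^1(\R^d)$, and also $f\le1$ when $n=0$, then
\begin{equation}\label{min}
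\eta(U_f)=\intr H(M[f],v)\,dv\le\intr H(f,v)\,dv .
\end{equation}
The restriction $f\le 1$ cannot be dropped \cite{KS}. Accordingly, we say that $f_0\in L^1_+(\om\times\R^d)$ has \emph{finite entropy} if $H(f_0,v)$ is integrable and, when $n=0$, $f_0\le1$.

Berthelin and Bouchut \cite{BB00} developed a finite energy existence theory in one dimension, and Berthelin and Vasseur \cite{BV05} justified the hydrodynamic limit before shocks for solutions obeying the entropy inequality. Choi and Hwang \cite{CH} constructed such solutions for $\gamma\in(1,3]$ if $d=1$ and for $\gamma\in(1,\frac{d+4}{d+2}]\cup\{\frac{d+2}d\}$ if $d\ge2$. They assumed $f_0\in L^1\cap L^{1+2/n}$ with finite second moments, and $\om=\T^d$ unless $n=0$; here and below $1+2/0=\infty$. Koo and Song \cite{KS} then treated all $\gamma\in(1,\frac{d+2}d]$ and all finite entropy data on $\R^d$. Theirs is the most general existence theorem for \eqref{BGK} that we know of. Uniqueness and exponential relaxation were obtained by Hwang \cite{H} for small smooth perturbations of a global equilibrium, in a restricted range of $\gamma$.

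We show that solvability requires neither finite entropy nor finite energy, and we identify the condition that it does require. The same approach gives uniqueness and exponential relaxation without smallness.

\subsection{Formal derivation of a necessary condition}
Let $S_t$ be the push-forward by $(x,v)\mapsto(x+tv,v)$, so that $S_tg(x,v)=g(x-tv,v)$ for functions. Denote the moments of the free flow by
\[
U^\flat(t)=(\rho^\flat,m^\flat)(t):=U_{S_tf_0}.
\]
Integration of \eqref{BGK} along characteristics gives
\begin{equation}\label{mild}
f(t)=e^{-t}S_tf_0+\int_0^te^{-(t-s)}S_{t-s}M[f(s)]\,ds ,
\end{equation}
and hence $\rho_f\ge e^{-t}\rho^\flat$. An equilibrium of density $\rho$ is spread over a ball of radius $a\rho^\theta$, so its first absolute moment is at least of order $\rho^{1+\theta}$. Therefore $|v|f$, which enters the definition of the momentum, can stay bounded in $L^1$ on $[0,T]$ only if
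\begin{equation}\label{crit}
\rho^\flat\in L^{\frac{\gamma+1}2}(\om\times(0,T)).
\end{equation}
Our main theorem says that there is no other obstruction.

\subsection{Main results}
For a measure $g$ on $\om\times\R^d$, put $\|g\|_{1}:=\iint(1+|v|)\,d|g|$. Let $\cM_1$ be the set of nonnegative measures with $\|g\|_1<\infty$. We identify absolutely continuous measures with their densities.

\begin{definition}\label{def}
Let $f_0\in\cM_1$ and $T>0$. A weak solution of \eqref{BGK} on $[0,T]$ is a weakly measurable family $f(t)\in\cM_1$ such that
\begin{itemize}
\item[(i)] $\|f(t)\|_1$ is essentially bounded, and $\rho_f(t)$ is absolutely continuous for a.e.\ $t$;
\item[(ii)] for every $\varphi\in C^1_c(\om\times\R^d\times[0,T))$,
\[
\iint\varphi(0)\,df_0+\int_0^T\!\!\iint(\pa_t\varphi+v\cdot\nabla_x\varphi-\varphi)\,df(t)\,dt+\int_0^T\!\!\iint M[f]\varphi\,dxdvdt=0 .
\]
\end{itemize}
A global weak solution is a weak solution on every $[0,T]$.
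\end{definition}

By (i), $U_f$ is an integrable $\cK$-valued function and $M[f]$ is integrable. Given (i), condition (ii) is equivalent to \eqref{mild} for a.e.\ $t$, as one sees by testing with $\varphi=\int_t^Te^{t-s}\psi(x+(s-t)v,v,s)\,ds$, $\psi\in C_c^\infty$. We always use the representative for which \eqref{mild} holds at every time. It is a function whenever $f_0$ is.

\begin{theorem}\label{main}
Let $d\ge1$, $\gamma\in(1,\frac{d+2}d]$, $\om\in\{\R^d,\T^d\}$, $T>0$ and $f_0\in\cM_1$.
\begin{itemize}
\item[(a)] Equation \eqref{BGK} has a weak solution on $[0,T]$ if and only if \eqref{crit} holds. If \eqref{crit} holds for all $T$, there is a global weak solution.
\item[(b)] Every weak solution on $[0,T]$ conserves mass and momentum, and for each $q\ge1$,
\[
\sup_{0\le t\le T}\iint|v|^q\,df(t)<\infty\iff \iint|v|^q\,df_0<\infty\ \text{ and }\ \rho^\flat\in L^{1+q\theta}(\om\times(0,T)).
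\]
\item[(c)] Suppose that $f_0\in L^{1+2/n}$ and $|v|^2f_0\in L^1$. Then \eqref{crit} holds for all $T$, and every weak solution satisfies, at every time $t$,
\begin{equation}\label{ent}
\iint H(f(t),v)\,dxdv+\int_0^t\!\!\iint\big(H(f,v)-H(M[f],v)\big)\,dxdvds\le\iint H(f_0,v)\,dxdv .
\end{equation}
If $n=0$, it also satisfies $\|f(t)\|_{L^\infty}\le\max\{1,\|f_0\|_{L^\infty}\}$.
\end{itemize}
\end{theorem}

In the whole space this determines the optimal Lebesgue exponents for the data.

\begin{corollary}\label{cor}
Let $\om=\R^d$, $p_1:=\frac{2(\gamma+1)}{\gamma+3}$ and $p_2:=\frac{2\gamma}{\gamma+1}$.
\begin{itemize}
\item[(a)] Every $f_0\in\cM_1\cap L^{p_1}$ admits a global weak solution. Some compactly supported $f_0\ge0$, belonging to $L^p$ for all $1\le p<p_1$, admits no weak solution on any interval $[0,T]$.
\item[(b)] If $f_0\in\cM_1\cap L^{p_2}$ has finite kinetic energy, then the kinetic energy of each weak solution is locally bounded in time. For some compactly supported $f_0\ge0$, belonging to $L^p$ for all $1\le p<p_2$, global weak solutions exist and all have infinite kinetic energy at every $t>0$.
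\end{itemize}
\end{corollary}

The next two results concern the torus.

\begin{theorem}\label{uniq}
Let $\om=\T^d$ and $\gamma\in(1,\frac{d+2}d]$. Suppose that $f_0\in\cM_1$ satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{nondeg}
\Lambda^{-1}\le\rho^\flat\le\Lambda\quad\text{and}\quad|m^\flat|\le\Lambda\qquad\text{a.e. on }\T^d\times(0,T).
\end{equation}
Then \eqref{BGK} has exactly one weak solution $f$ on $[0,T]$. It satisfies $C^{-1}\le\rho_f\le C$ and $|m_f|\le C$ a.e., with $C=C(d,\gamma,\Lambda,T)$. If $g$ is the solution for another datum $g_0$ satisfying \eqref{nondeg}, then
\[
\sup_{0\le t\le T}\|f(t)-g(t)\|_1\le C\|f_0-g_0\|_1 .
\]
\end{theorem}

Let $\bar U=(\bar\rho,\bar m):=\iint(1,v)\,df_0$. For fields $U$ and distributions $f$ on the torus with total mass and momentum $\bar U$, define the relative entropies
\[
\cE(U):=\intt\eta(U)\,dx-\eta(\bar U),\qquad \cH(f):=\iint H(f,v)\,dxdv-\eta(\bar U).
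\]

\begin{theorem}\label{relax}
Let $\om=\T^d$, $\gamma\in(1,\frac{d+2}d]$, $(d,\gamma)\ne(1,3)$ and $\bar\rho>0$. There are $C,\kappa>0$, depending only on $d,\gamma,\bar\rho$, such that the following holds for every $f_0\in\cM_1$ of mass $\bar\rho$ and every global weak solution $f$.
\begin{itemize}
\item[(a)] If $\cI:=\int_0^\infty e^{-t/2}\cE(U^\flat(t))\,dt<\infty$, then, in total variation,
\[
\|f(t)-M[\bar U]\|_{TV}\le e^{-t}\|f_0-M[\bar U]\|_{TV}+C\cI^{1/2}e^{-\kappa t/2},\qquad t\ge0 .
\]
\item[(b)] If $f_0$ has finite entropy, then $\cI\le2\cH(f_0)$ and
\begin{equation}\label{decay}
0\le\cH(f(t))\le Ce^{-\kappa t}\cH(f_0),\qquad t\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Remarks}\label{rmks}
We add some comments on the scope of these statements.
\begin{itemize}
\item[(i)] Theorem \ref{main} recovers the existence results and entropy inequalities of \cite{CH} and, up to the normalization of constants, of \cite{KS}. It also shows that \eqref{ent} holds for all weak solutions with such data. For $d=3$ and $\gamma=\frac53$, both papers require bounded data of finite energy. Corollary \ref{cor} requires only $f_0\in L^{8/7}$ and $(1+|v|)f_0\in L^1$, and $\frac87$ is optimal.

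\item[(ii)] Singular data are allowed. On $\R^d$, take $f_0=\delta_0(dx)\phi(v)\,dv$ with $0\le\phi\in C_c(\R^d)$, $\phi\not\equiv0$. Then $\rho^\flat=t^{-d}\phi(x/t)$ and $\int(\rho^\flat)^{1+\theta}dx=Ct^{-d\theta}$. So a solution issued from this point mass exists exactly when $\gamma<\frac{d+2}d$.

\item[(iii)] Condition \eqref{nondeg} holds for all $T$ if $\phi(v)\le f_0\le C(1+|v|)^{-k}$ with $k>d+1$, $\phi\ge0$ and $\int\phi>0$. Perthame and Pulvirenti \cite{PP93} proved uniqueness for the classical BGK equation under hypotheses of this type, through weighted $L^\infty$ estimates of the Maxwellian. As noted in \cite{CH}, that argument does not apply to \eqref{Max}. We do not settle uniqueness for general data satisfying \eqref{crit}.

\item[(iv)] For the classical BGK equation, Lee \cite{L} recently proved exponential entropy decay for large solutions that obey a Gaussian lower bound and a weighted $L^\infty$ bound uniformly in time. Theorem \ref{relax} assumes no bound on the solution and allows vacuum.

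\item[(v)] Estimate \eqref{decay} is false for $(d,\gamma)=(1,3)$. In that case the equilibria are the indicator functions of intervals. For $0<\e<\bar\rho$, let $f_0$ be the indicator function of $\{-\bar\rho/2<v<\bar\rho/2+\e\sin2\pi x\}$. If $t<1/(2\pi\e)$, the map $v\mapsto v-\e\sin2\pi(x-tv)$ is increasing, so $S_tf_0=M[S_tf_0]$ a.e. By Theorem \ref{uniq}, the global solution equals $S_tf_0$ for these times. Thus $\cH(f(t))=\cH(f_0)>0$ on an interval that becomes arbitrarily long as $\e\to0$.
\end{itemize}

\subsection{Main difficulties and strategy of the proof}
In \cite{CH,KS}, compactness rests on the entropy inequality, which gives no information for our data. We work instead with a closed equation for the moments. Let
\[
\Phi_\tau U:=\intr(1,v)S_\tau M[U]\,dv ,
\]
the analogue for this model of Brenier's transport-collapse operator \cite{Br84}. Then \eqref{mild} gives
\begin{equation}\label{renew}
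U(t)=e^{-t}U^\flat(t)+\int_0^te^{-(t-s)}\Phi_{t-s}U(s)\,ds
\end{equation}
for $U=U_f$. The weights on the right have total mass one. Convex functionals of $U(t)$ can therefore be estimated by Jensen's inequality, and the datum enters only through $U^\flat$.

The main new ingredient is a family of convex functions $P_R$ that measure the part of the first moment of $M[U]$ carried by speeds larger than $R$. We prove that $\Phi_\tau$ changes their size and their threshold by at most a fixed factor. When this is iterated in \eqref{renew}, the geometric losses are absorbed by the factorials from the time integrations. This yields uniform integrability at the level of the first moment. It also yields the higher moment bounds for an arbitrary solution, from which uniqueness follows by dispersion. The passage to the limit by velocity averaging follows Perthame \cite{P89} and \cite{CH,KS}. For a classical BGK equation in a slab, Choi and Song \cite{CS} control energy tails by another device, a de la Vall\'ee Poussin weight.

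For Theorem \ref{relax}, we show that $\Phi_\tau$ halves the relative entropy of every state, on average over $\tau\in[L,2L]$. The use of long stretches of free transport to damp nonzero Fourier modes belongs to the observability approach to hypocoercivity; see \cite{L} and the references there. To handle vacuum and large values, we observe that on the torus $\Phi_\tau U$ is an average of Riemann sums of mesh $1/\tau$.

\subsection{Organization of the paper}
Section \ref{sec2} contains the estimates of the equilibrium function. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec3}, Theorem \ref{uniq} in Section \ref{sec4}, and Theorem \ref{relax} in Section \ref{sec5}. An elementary lemma on lattice sums is proved in Appendix \ref{app}.

\section{Tail and stability estimates of the equilibrium function}\label{sec2}

We first record that, for $q\ge1$ and $U\in\cK$,
\begin{equation}\label{mom}
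C^{-1}\rho\lambda^q\le\intr|v|^qM[U]\,dv\le\rho\lambda^q ,\qquad C=C(d,\gamma,q).
\end{equation}
The upper bound holds because $|v|\le\lambda$ on the support. For the lower bound, use the symmetry of $M[U]$ about $u$ and the inequality $|u+w|^q+|u-w|^q\ge|u|^q+|w|^q$. By scaling, $\intr|v-u|^qM[U]\,dv$ is a positive constant times $\rho r^q$.

For $R\ge0$ define
\[
P_R(U):=(|m|-R\rho)_++(a\rho^{1+\theta}-R\rho)_+ .
\]
This function is continuous and convex on $[0,\infty)\times\R^d$, nonincreasing in $R$, and zero at $U=0$. On $\cK$ it equals $\rho(|u|-R)_++\rho(r-R)_+$. Hence, on $\cK$,
\begin{equation}\label{Pprop}
P_0=\rho\lambda,\qquad \rho(\lambda-2R)_+\le P_R,\qquad \int_0^\infty R^{q-2}P_R\,dR=\frac{\rho(|u|^q+r^q)}{q(q-1)}\quad(q>1).
\end{equation}

\begin{lemma}\label{tail}
There is $A=A(d,\gamma)>1$ such that, for all measurable $U:\om\to\cK$ with $\rho(1+\lambda)\in L^1(\om)$ and all $\tau,R\ge0$,
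\[
\into P_{AR}(\Phi_\tau U)\,dx\le A\into P_R(U)\,dx .
\]
\end{lemma}

The second lemma bounds all small perturbations of an equilibrium by one radial function. The resulting Lipschitz continuity is known from \cite{CH,KS}, but Section \ref{sec5} needs the pointwise bound. Let $\nu$ be the finite measure $cn(1-|z|^2)^{n/2-1}\one_{|z|<1}\,dz$ if $n>0$, and the surface measure of the unit sphere if $n=0$.

\begin{lemma}\label{stab}
Let $Q\subset\{\rho>0\}$ be compact. There are $C_0,\delta_0>0$ with the following property. Let $\bar U\in Q$ have velocity $\bar u$ and radius $\bar r$, and let $0<\delta\le\delta_0$. Then $C_0\delta\le\bar r/2$, and there is a function $w_\delta\ge0$ such that
\begin{equation}\label{major}
|M[U](v)-M[\bar U](v)|\le w_\delta(v-\bar u)\qquad\text{whenever }|U-\bar U|\le\delta,
\end{equation}
and, for all Borel functions $\psi\ge0$,
\begin{equation}\label{shell}
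\intr\psi\,w_\delta\,dv=\int_{\bar r-C_0\delta}^{\bar r+C_0\delta}s^{n+d-1}\int\psi(sz)\,d\nu(z)\,ds .
\end{equation}
In particular, $U\mapsto M[U]$ is Lipschitz from $Q$ to $L^1(\R^d;(1+|v|)dv)$.
\end{lemma}

\subsection{Proof of Lemma \ref{tail}}
Write $\Phi_\tau U=(\rho',m')$ and $r'=a(\rho')^\theta$.

\medskip
$\bullet$ Estimate of the momentum part: We have $(|m'|-2R\rho')_+\le\intr(|v|-2R)_+S_\tau M[U]\,dv$. Integration in $x$ removes $S_\tau$, and \eqref{Pprop} gives
\[
\into(|m'|-2R\rho')_+\,dx\le\into\rho(\lambda-2R)_+\,dx\le\into P_R(U)\,dx .
\]

$\bullet$ Estimate of the density part: Fix $s>0$. At points where $\lambda\le s$ we have $M[U]\le cs^n\one_{|v|\le s}$, and this bound is invariant under $S_\tau$. Thus
\[
\rho'\le c|\mathbb B|s^{n+d}+\rho'_s,\qquad \rho'_s:=\intr S_\tau\big(\one_{\lambda>s}M[U]\big)\,dv .
\]
Choose $b\ge1$ with $(b/a)^{n+d}\ge2c|\mathbb B|$. On $\{r'>bs\}$ we have $\rho'=(r'/a)^{n+d}\ge2c|\mathbb B|s^{n+d}$, and so $\rho'\le2\rho'_s$. It follows that
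\[
\int_{\{r'>bs\}}\rho'\,dx\le2\int_{\{\lambda>s\}}\rho\,dx .
\]
Integrating over $s\in(2R,\infty)$, we obtain
\[
\frac1b\into\rho'(r'-2bR)_+\,dx\le2\into\rho(\lambda-2R)_+\,dx\le2\into P_R(U)\,dx .
\]
The two estimates prove the lemma with $A=2b+1$. \qed

\subsection{Proof of Lemma \ref{stab}}
The map $U\mapsto(u,r)$ is Lipschitz near $Q$. So for $\delta_0$ small and $|U-\bar U|\le\delta\le\delta_0$, both equilibria vanish when $|v-\bar u|>2\bar r$, and for the other $v$,
\[
\big|(r^2-|v-u|^2)-(\bar r^2-|v-\bar u|^2)\big|\le C_1\delta,\qquad C_1=C_1(Q).
\]
Put $C_0:=C_1/\min_Q r$, and decrease $\delta_0$ so that $C_0\delta_0\le\frac12\min_Qr$. Then
\[
(\bar r-C_0\delta)^2\le\bar r^2-C_1\delta\quad\text{and}\quad\bar r^2+C_1\delta\le(\bar r+C_0\delta)^2 .
\]
Let $\chi_s(v):=c(s^2-|v|^2)_+^{n/2}$. Both $M[U](v)$ and $M[\bar U](v)$ lie between $\chi_{\bar r-C_0\delta}(v-\bar u)$ and $\chi_{\bar r+C_0\delta}(v-\bar u)$. Hence \eqref{major} holds with $w_\delta:=\chi_{\bar r+C_0\delta}-\chi_{\bar r-C_0\delta}$.

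For $n=0$, \eqref{shell} is integration in polar coordinates. For $n>0$, write $w_\delta$ as the integral in $s$ of $\pa_s\chi_s=cns(s^2-|v|^2)^{n/2-1}\one_{|v|<s}$ and substitute $v=sz$. Finally, \eqref{major} and \eqref{shell} give the Lipschitz bound for states at distance at most $\delta_0$. For the other pairs of states in $Q$ it follows from \eqref{mom}. \qed

\section{Proof of Theorem \ref{main}: existence criterion}\label{sec3}

\subsection{Delayed equation}
Let $X_T$ be the set of measurable $U:\om\times(0,T)\to\cK$ such that $\rho(1+\lambda)$ is integrable. For $\e\ge0$ consider
\begin{equation}\label{delay}
U(t)=e^{-t}U^\flat(t)+\int_0^{(t-\e)_+}e^{-(t-s)}\Phi_{t-s}U(s)\,ds .
\end{equation}
For $\e>0$ this is Tonelli's classical delay approximation of \eqref{renew}. We include $\e=0$ so that the estimates apply to all weak solutions.

\begin{proposition}\label{prop}
Let $f_0\in\cM_1$ satisfy \eqref{crit}. For each $\e>0$, equation \eqref{delay} has a unique solution in $X_T$. Moreover, there are a constant $C$ and a function $\mu(R)\to0$ as $R\to\infty$, depending only on $d,\gamma,T,f_0$, such that every solution $U\in X_T$ of \eqref{delay} with any $\e\ge0$ satisfies
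\begin{equation}\label{ui}
\int_0^T\!\!\into\rho(1+\lambda)\,dxdt\le C,\qquad \int_0^T\!\!\into\big(P_R(U)+\rho(1+\lambda)\one_{\lambda>R}\big)\,dxdt\le\mu(R).
\end{equation}
For $q\ge1$ and a.e.\ $t\in(0,T)$ it also satisfies
\begin{equation}\label{qmom}
\into\rho\lambda^q(t)\,dx\le C_{q}\Big(\into\rho^\flat(\lambda^\flat)^q(t)\,dx+\int_0^T\!\!\into\rho^\flat(\lambda^\flat)^q\,dxds\Big),
\end{equation}
where $\lambda^\flat$ corresponds to $U^\flat$ and $C_q$ depends only on $d,\gamma,q,T$.
\end{proposition}

\begin{proof}
We have $|m^\flat|\ll\rho^\flat$ and $\into|m^\flat|\,dx\le\|f_0\|_1$, so \eqref{crit} gives $U^\flat\in X_T$. Set
\[
y(t,R):=e^t\into P_R(U(t))\,dx,\qquad y^\flat(t,R):=\into P_R(U^\flat(t))\,dx .
\]
The weights in \eqref{delay} have total mass at most one, and $P_R(0)=0$. Jensen's inequality and Lemma \ref{tail} give, for a.e.\ $t$ and all $R\ge0$,
\begin{equation}\label{rec}
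y(t,R)\le y^\flat(t,R)+A\int_0^{(t-\e)_+}y(s,R/A)\,ds .
\end{equation}

If $\e>0$, equation \eqref{delay} defines $U$ successively on $(0,\e)$, $(\e,2\e)$, and so on. At each step the values lie in $\cK$. The density is integrable because $\Phi_\tau$ preserves mass, and $\rho\lambda$ is integrable by \eqref{rec} with $R=0$. This proves existence and uniqueness.

Now let $U\in X_T$ solve \eqref{delay} with $\e\ge0$. Gr\"onwall's lemma applied to $e^t\into\rho(t)\,dx$ gives $\into\rho(t)\,dx\le\iint df_0$. We iterate \eqref{rec}. After $N$ steps the remainder is at most $\frac{A^NT^{N-1}}{(N-1)!}\int_0^Ty(s,0)\,ds$, which tends to zero because $U\in X_T$. Hence
\begin{equation}\label{series}
y(t,R)\le y^\flat(t,R)+\sum_{j\ge1}\frac{A^jT^{j-1}}{(j-1)!}\int_0^Ty^\flat(s,A^{-j}R)\,ds .
\end{equation}
The choice $R=0$ gives the first bound in \eqref{ui}, and \eqref{qmom} for $q=1$.

Since $P_R(U^\flat)\le P_0(U^\flat)$ and $P_R(U^\flat)\to0$ a.e.\ as $R\to\infty$, the time integral of the right side of \eqref{series} tends to zero by dominated convergence. By \eqref{Pprop}, $\rho(1+\lambda)\one_{\lambda>4R}\le4P_R(U)$ for $R\ge1$. This gives the second bound in \eqref{ui}.

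For $q>1$, multiply \eqref{series} by $R^{q-2}$, integrate in $R$, and use \eqref{Pprop}. The $j$th term acquires a factor $A^{j(q-1)}$, so the series still converges. This proves \eqref{qmom}.
\end{proof}

\subsection{Proof of Theorem \ref{main} (a)}
Let $f$ be a weak solution. By \eqref{mild}, $\rho^\flat\le e^T\rho_f$, so $\rho^\flat$ is a function. By \eqref{mild} and \eqref{mom}, for $q\ge1$ and $0<t\le T$,
\begin{equation}\label{nec}
\iint|v|^q\,df_0+\int_0^t\!\!\into\Big(\rho_f\lambda_f^q+(\rho^\flat)^{1+q\theta}\Big)\,dxds\le C\iint|v|^q\,df(t),
\end{equation}
with $C=C(d,\gamma,q,T)$. Take $q=1$ and let $t\uparrow T$ along times at which the bound in Definition \ref{def} (i) holds. This proves \eqref{crit}. It also shows that $U_f$ belongs to $X_T$ and solves \eqref{renew}. Thus Proposition \ref{prop} applies to every weak solution.

For the converse we use the averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}.

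\begin{lemma}\label{avg}
If $g$ and $G=\pa_tg+v\cdot\nabla_xg$ belong to $L^2(\R^d\times\R^d\times\R)$, and $\psi\in C_c^\infty(\R^d)$, then
\[
\Big\|\intr g\psi(v)\,dv\Big\|_{H^{1/2}(\R^d\times\R)}\le C_\psi\big(\|g\|_{L^2}+\|G\|_{L^2}\big).
\]
\end{lemma}

Assume \eqref{crit}, and let $U_\e$ solve \eqref{delay} with $\e>0$. For a source $G$ put
\[
\mathcal DG(t):=\int_0^te^{-(t-s)}S_{t-s}G(s)\,ds,\qquad \mathcal VG:=\intr(1,v)\,\mathcal DG\,dv .
\]
Then
\begin{equation}\label{V}
\|\mathcal VG\|_{L^1(\om\times(0,T))}\le\int_0^T\|G(s)\|_1\,ds .
\end{equation}
By \eqref{delay}, \eqref{mom} and \eqref{ui},
\begin{equation}\label{err}
\big\|U_\e-e^{-t}U^\flat-\mathcal VM[U_\e]\big\|_{L^1(\om\times(0,T))}\le\e\int_0^T\|M[U_\e(s)]\|_1\,ds\le C\e .
\end{equation}

$\bullet$ Compactness of $U_\e$: Fix $R$ and let $G_\e^R:=\one_{\lambda_\e\le R}M[U_\e]$. These functions are supported in $\{|v|\le R\}$, bounded by $cR^n$, and bounded in $L^1$. So they are bounded in $L^2$, and the same holds for $\mathcal DG^R_\e$ and for $(\pa_t+v\cdot\nabla_x)\mathcal DG^R_\e=G^R_\e-\mathcal DG^R_\e$. We multiply by a cutoff in $(x,t)$ and apply Lemma \ref{avg}. It shows that $\{\mathcal VG_\e^R\}_\e$ is relatively compact in $L^1_{\rm loc}(\om\times(0,T))$.

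By \eqref{V} and \eqref{ui}, $\|\mathcal VM[U_\e]-\mathcal VG^R_\e\|_{L^1}\le\mu(R)$. Hence $\{\mathcal VM[U_\e]\}_\e$ is relatively compact as well. In view of \eqref{err}, along some sequence $\e\to0$,
\[
U_\e\to U=(\rho,m)\qquad\text{in }L^1_{\rm loc}(\om\times(0,T))\text{ and a.e.}
\]
By Fatou's lemma, $\rho+P_0(U)$ is integrable and $\int_0^T\into P_R(U)\,dxdt\le\mu(R)$. On $\{\rho=0\}$ we have $P_R(U)=|m|$ for every $R$, so $m=0$ a.e.\ there. Thus $U\in X_T$.

\medskip
$\bullet$ Convergence of $M[U_\e]$: Let
\[
Z_\e(x,t):=\intr(1+|v|)\,|M[U_\e]-M[U]|\,dv .
\]
Then $Z_\e\to0$ a.e. Where $\rho>0$ this follows from Lemma \ref{stab}, and where $U=0$ it follows from $Z_\e\le\rho_\e+P_0(U_\e)$. Moreover $Z_\e\le\rho_\e(1+\lambda_\e)+\rho(1+\lambda)$. The right side is uniformly integrable by \eqref{ui}, because $\rho_\e(1+\lambda_\e)\le(R/a)^{n+d}(1+R)$ on $\{\lambda_\e\le R\}$. By Vitali's theorem, $Z_\e\to0$ in $L^1(B\times(0,T))$ for every bounded set $B\subset\om$.

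\medskip
$\bullet$ Identification of the limit: Consider $\mathcal V(M[U_\e]-M[U])$ on $B\times(0,T)$. Velocities $|v|\le R$ involve only points within distance $RT$ of $B$, so their contribution tends to zero in $L^1$. The contribution of $|v|>R$ has $L^1$ norm at most
\[
\mu(R)+\int_0^T\!\!\into\rho(1+\lambda)\one_{\lambda>R}\,dxdt,
\]
which tends to zero as $R\to\infty$. Thus \eqref{err} yields $U=e^{-t}U^\flat+\mathcal VM[U]$.

Define $f(t):=e^{-t}S_tf_0+\mathcal DM[U](t)$. Then $U_f=U$, the norm $\|f(t)\|_1$ is bounded, and \eqref{mild} holds. So $f$ is a weak solution. If \eqref{crit} holds for all $T$, then $U_\e$ is defined for all times, and a diagonal subsequence gives a global solution. \qed

\subsection{Proof of Theorem \ref{main} (b) and (c)}
By \eqref{mild}, $z(t):=e^t\iint(1,v)\,df(t)$ satisfies $z(t)=z(0)+\int_0^tz(s)\,ds$. This gives the conservation laws.

The forward implication in (b) is \eqref{nec} with $t=T$. For the reverse one, Jensen's inequality gives $\into\rho^\flat|u^\flat|^q\,dx\le\iint|v|^q\,df_0$, so the hypotheses imply that $\rho^\flat(\lambda^\flat)^q$ is integrable on $\om\times(0,T)$. By \eqref{mild}, \eqref{mom} and \eqref{qmom},
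\[
\iint|v|^q\,df(t)\le\iint|v|^q\,df_0+\int_0^T\!\!\into\rho_f\lambda_f^q\,dxds<\infty .
\]

For (c), apply \eqref{min} to $S_tf_0$, or to $S_tf_0/\max\{1,\|f_0\|_{L^\infty}\}$ if $n=0$. Since $S_t$ preserves the integral of $H$, we find that $\rho^\flat(t)$ is bounded in $L^1\cap L^\gamma$. Thus \eqref{crit} holds. By \eqref{min} and \eqref{qmom} with $q=2$,
\begin{equation}\label{HM}
\int_0^T\!\!\iint H(M[f],v)\,dxdvdt\le C\int_0^T\!\!\into\rho_f\lambda_f^2\,dxdt<\infty .
\end{equation}
For a.e.\ $(x,v)$, the function $F(t):=f(x+tv,v,t)$ is absolutely continuous and $F'=G-F$, where $G(t):=M[f](x+tv,v,t)$. As $H(\cdot,v)$ is convex and $C^1$,
\[
\frac d{dt}H(F,v)+H(F,v)\le H(G,v).
\]
We integrate in time and then in $(x,v)$. All the resulting terms are nonnegative, and the right side is finite by \eqref{HM}. This proves \eqref{ent}. If $n=0$, then $M[f]\le1$, and the $L^\infty$ bound follows from \eqref{mild}. \qed

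\subsection{Proof of Corollary \ref{cor}}
We use the kinetic Strichartz estimate of Castella--Perthame \cite{CP} and Keel--Tao \cite{KT}; see also \cite{BBGL}. It states that, for $1<\sigma<\frac{d+1}{d-1}$ (any finite $\sigma>1$ if $d=1$),
\[
\|\rho^\flat\|_{L^\ell(\R;L^\sigma(\R^d))}\le C\|f_0\|_{L^{2\sigma/(\sigma+1)}(\R^{2d})},\qquad \frac2\ell=d\Big(1-\frac1\sigma\Big).
\]
Take $\sigma=\frac{\gamma+1}2$ or $\sigma=\gamma$, so that $\frac{2\sigma}{\sigma+1}$ is $p_1$ or $p_2$. Since $\sigma\le\frac{d+2}d$, the estimate applies and $\ell\ge\sigma$. Hence $\rho^\flat\in L^\sigma(\R^d\times(0,T))$ for every $T$, and Theorem \ref{main} gives the positive statements.

For the examples, take
\[
f_0:=(|x|+|v|)^{-d-d/\sigma}\one_{|x|+|v|\le1},
\]
which belongs to $L^p$ for $1\le p<\frac{2\sigma}{\sigma+1}$. For $t\le1$ and $|x|\le\frac13$, integration over $|v|\le|x|$ gives $\rho^\flat(x,t)\ge C^{-1}|x|^{-d/\sigma}$. So $\rho^\flat\notin L^\sigma(\R^d\times(0,T))$ for any $T>0$. If $\sigma=\frac{\gamma+1}2$, no solution exists. If $\sigma=\gamma$, global solutions exist because $p_1<p_2$, and their energy is infinite at each $t>0$ by \eqref{nec} with $q=2$. \qed

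\section{Proof of Theorem \ref{uniq}: uniqueness}\label{sec4}

A solution exists by Theorem \ref{main}. Let $f$ be any weak solution and write $U=U_f$. In this section, constants depend only on $d,\gamma,\Lambda,T$.

By \eqref{mild}, $\rho\ge e^{-T}\Lambda^{-1}$. By \eqref{nondeg}, $\rho^\flat$ and $\lambda^\flat$ are bounded. Hence \eqref{qmom} bounds $\lambda$ in $L^\infty(0,T;L^q(\T^d))$ for each finite $q$. In particular,
\[
W:=(1+\lambda)^{n+d+2}\quad\text{satisfies}\quad\|W(s)\|_{L^{2d}(\T^d)}\le C\quad\text{for a.e. }s .
\]
Since $M[U]\le c\lambda^n\one_{|v|\le\lambda}$, we have
\[
(1+|v|)M[U]\le cW(1+|v|)^{-d-1}.
\]
Let $E\subset\R^d$ be a translate of $[0,1)^d$. A cube of side $\tau$ is covered by at most $(1+\tau)^d$ unit cubes. Therefore H\"older's inequality and periodicity give
\[
\int_EW(x-\tau v,s)\,dv\le\Big(\tau^{-d}\int_{x-\tau E}W(y,s)^{2d}\,dy\Big)^{\frac1{2d}}\le C\Big(1+\frac1\tau\Big)^{\frac12}.
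\]
Summing over a tiling of $\R^d$ with the weight $(1+|v|)^{-d-1}$, we get $\|\Phi_\tau U(s)\|_{L^\infty}\le C(1+1/\tau)^{1/2}$. This is integrable at $\tau=0$, so \eqref{renew} yields $|U|\le C$ a.e.

Thus the moments of all weak solutions whose data satisfy \eqref{nondeg} take values in one compact subset of $\{\rho>0\}$. For two such solutions, Lemma \ref{stab} gives $\|M[f]-M[g]\|_1\le C\|U_f-U_g\|_{L^1}\le C\|f-g\|_1$ at a.e.\ time. Since $S_t$ preserves $\|\cdot\|_1$, we deduce from \eqref{mild} that
\[
\|f(t)-g(t)\|_1\le\|f_0-g_0\|_1+C\int_0^t\|f(s)-g(s)\|_1\,ds .
\]
Gr\"onwall's lemma gives stability and uniqueness. \qed

\section{Proof of Theorem \ref{relax}: exponential relaxation}\label{sec5}

In this section $\om=\T^d$, $(d,\gamma)\neq(1,3)$, and $C$ depends only on $d,\gamma,\bar\rho$. The change $f\mapsto f(x+t\bar u,v+\bar u,t)$ preserves the equation and all quantities in Theorem \ref{relax}. We may therefore assume that $\bar U=(\bar\rho,0)$, and we write $\bar M:=M[\bar U]$. The theorem rests on the following contraction property.

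\begin{proposition}\label{gap}
There is $L=L(d,\gamma,\bar\rho)\ge1$ such that every $U\in L^1(\T^d;\cK)$ with mean $\bar U$ and $\cE(U)<\infty$ satisfies
\[
\cE(\Phi_\tau U)\le\cE(U)\quad\text{for all }\tau\ge0,\qquad\quad\frac1L\int_L^{2L}\cE(\Phi_\tau U)\,d\tau\le\frac12\cE(U).
\]
\end{proposition}

For a state $U\in\cK$ and $z\in\T^d$, define the lattice sum
\[
\Sigma_\tau[U](z):=\tau^{-d}\sum_{k\in\Z^d}(1,v_k)M[U](v_k),\qquad v_k:=\frac{z+k}\tau,
\]
and let $\Sigma^0_\tau[U]$ be its first component. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lattice}
For each $\e\in(0,1)$ there is $L_\e=L_\e(d,\gamma)$ such that, for all $\tau\ge L_\e$, $z\in\T^d$ and $U\in\cK$:
\begin{itemize}
\item[(i)] if $\rho\ge\e$, then $|\Sigma^0_\tau[U](z)-\rho|\le\e\rho$ and $|\Sigma_\tau[U](z)-U|\le\e\rho(1+\lambda)$;
\item[(ii)] if $\rho<\e$, then $\Sigma^0_\tau[U](z)\le C\e$.
\end{itemize}
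\end{lemma}

\subsection{Proof of Proposition \ref{gap}}
The operator $\Phi_\tau$ preserves the mean, and $S_\tau$ preserves the integral of $H$. So the first inequality is \eqref{min} applied to $S_\tau M[U]$.

For the second, write $\cE(U)=\intt\tilde\eta(U)\,dx$, where
\[
\tilde\eta(U):=\frac{|m|^2}{2\rho}+\frac{C_d}{\gamma-1}\big(\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big)
\]
is nonnegative and convex on $\cK$. Fix $\delta_0\le\bar\rho/2$ as in Lemma \ref{stab} with $Q=\{\bar U\}$. Then
\begin{equation}\label{coer}
\begin{aligned}
|U-\bar U|^2&\le C\tilde\eta(U)&&\text{if }|U-\bar U|\le\delta_0,\\
1+\rho(1+\lambda)^2&\le C\tilde\eta(U)&&\text{if }|U-\bar U|>\delta_0 .
\end{aligned}
\end{equation}
The first line follows from Taylor's formula. By convexity, it implies $\tilde\eta\ge C^{-1}$ for $|U-\bar U|>\delta_0$. The second line then follows from $\rho+\rho|u|^2+\rho^\gamma\le C(1+\tilde\eta)$ and $\rho r^2=a^2\rho^\gamma$. By the Cauchy--Schwarz inequality and $\intt\rho\,dx=\bar\rho$, we deduce
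\begin{equation}\label{far}
\int_{\{|U-\bar U|>\delta_0\}}\big(1+\rho(1+\lambda)\big)\,dx\le C\cE(U)^{1/2}.
\end{equation}

Let $0<\e\le\frac12\min\{1,\bar\rho\}$ and $\tau\ge L\ge L_\e$. The constants below do not depend on $\e$ or $L$. For measurable $B\subset\T^d$, the substitution $y=x-\tau v$ and periodicity give
\begin{equation}\label{unfold}
\intr(1,v)S_\tau(\one_BM[U])(x,v)\,dv=\int_B\Sigma_\tau[U(y)](x-y)\,dy .
\end{equation}
Take $B=\T^d$. By Lemma \ref{lattice}, the density of $\Phi_\tau U$ is at least $(1-\e)(\bar\rho-\e)\ge\bar\rho/4$ and at most $2\bar\rho+C$. Consequently,
\begin{equation}\label{L2}
\cE(\Phi_\tau U)\le C\|\Phi_\tau U-\bar U\|_{L^2}^2 .
\end{equation}

Let $\Pi F:=F-\intt F\,dx$, and set
\[
F_B:=\Pi\intr(1,v)S_\tau\big(\one_B(M[U]-\bar M)\big)\,dv .
\]
We partition the torus into
\[
\sfD_1:=\{|U-\bar U|>\delta_0,\ \rho\ge\e\},\qquad\sfD_2:=\{\rho<\e\},\qquad\sfD_3:=\{|U-\bar U|\le\delta_0\}.
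\]
Note that $|U-\bar U|>\delta_0$ on $\sfD_2$. Since $\Phi_\tau U-\bar U$ has mean zero,
\[
\Phi_\tau U-\bar U=F_{\sfD_1}+F_{\sfD_2}+F_{\sfD_3}=:I+II+III .
\]

$\bullet$ Estimate of $I$: By \eqref{unfold},
\[
I(x)=\int_{\sfD_1}\Big(\Sigma_\tau[U(y)](x-y)-U(y)\Big)\,dy-\int_{\sfD_1}\Big(\Sigma_\tau[\bar U](x-y)-\bar U\Big)\,dy .
\]
Lemma \ref{lattice} (i) and \eqref{far} give $\|I\|_{L^\infty}\le C\e\,\cE(U)^{1/2}$.

\medskip
$\bullet$ Estimate of $II$: As above, the term containing $\bar M$ is bounded by $C\e\,\cE(U)^{1/2}$. For the other term let $G:=S_\tau(\one_{\sfD_2}M[U])$. By \eqref{unfold} and Lemma \ref{lattice} (ii), $\intr G\,dv\le C\e$. The Cauchy--Schwarz inequality in $v$ and \eqref{coer} give
\[
\intt\Big|\intr(1,v)G\,dv\Big|^2dx\le C\e\iint(1+|v|^2)G\,dxdv\le C\e\int_{\sfD_2}\rho(1+\lambda^2)\,dx\le C\e\,\cE(U).
\]
Since $\Pi$ is a contraction in $L^2$, we get $\|II\|_{L^2}^2\le C\e\,\cE(U)$.

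\medskip
$\bullet$ Estimate of $III$: For $j\ge0$ put
\[
\delta_j:=2^{-j}\delta_0,\qquad B_j:=\{\delta_j/2<|U-\bar U|\le\delta_j\},\qquad F_j:=F_{B_j},\qquad w_j:=w_{\delta_j}.
\]
Then $III=\sum_jF_j$, and $\sum_j\delta_j^2|B_j|\le C\cE(U)$ by \eqref{coer}. By Lemma \ref{stab},
\[
\one_{B_j}(M[U]-\bar M)=\zeta_j(x,v)w_j(v)\qquad\text{with }|\zeta_j|\le\one_{B_j}(x).
\]
The function $w_j$ is supported in $\{|v|\le2\bar r\}$ and has integral at most $C\delta_j$. Hence, for every $\tau$,
\begin{equation}\label{triv}
\|F_j\|_{L^\infty}\le C\delta_j,\qquad\|F_j\|_{L^1}\le C\delta_j|B_j| .
\end{equation}

We next gain a small factor in $L^2$ by averaging in $\tau$. Define
\[
\omega(L):=\sup_{|e|=1,\ \xi\in\R}\int\exp\Big(-\frac\pi4L^2\bar r^2(e\cdot z-\xi)^2\Big)\,d\nu(z).
\]
Since $\nu$ is supported in the closed unit ball, the supremum may be restricted to $|\xi|\le1$. The integral is continuous in $(e,\xi)$ and decreases to $\nu(\{e\cdot z=\xi\})$ as $L\to\infty$. This limit is zero because $n>0$ or $d\ge2$, which is our only use of $(d,\gamma)\ne(1,3)$. By Dini's theorem, $\omega(L)\to0$. By \eqref{shell}, for $k\in\Z^d\setminus\{0\}$ and $v\in\R^d$,
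\begin{equation}\label{slab}
\intr e^{-\pi L^2(k\cdot(v-v'))^2}w_j(v')\,dv'\le C\delta_j\omega(L).
\end{equation}
The Fourier coefficient of $F_j$ at $k=0$ vanishes. For $k\neq0$ it is
\[
\widehat F_j(k,\tau)=\intr e^{-2\pi i\tau k\cdot v}\,(1,v)\,\widehat\zeta_j(k,v)\,w_j(v)\,dv .
\]
We use $\one_{[L,2L]}(\tau)\le e^{4\pi}e^{-\pi\tau^2/L^2}$, expand the square, and integrate the Gaussian in $\tau$. This gives
\begin{align*}
\frac1L\int_L^{2L}|\widehat F_j(k,\tau)|^2\,d\tau
&\le C\iint e^{-\pi L^2(k\cdot(v-v'))^2}|\widehat\zeta_j(k,v)|\,|\widehat\zeta_j(k,v')|\,w_j(v)w_j(v')\,dvdv'\\
&\le C\delta_j\omega(L)\intr|\widehat\zeta_j(k,v)|^2w_j(v)\,dv ,
\end{align*}
where the last step uses Young's inequality, the symmetry in $v,v'$, and \eqref{slab}. Summing over $k$ with Parseval's identity, we obtain
\begin{equation}\label{gain}
\frac1L\int_L^{2L}\|F_j\|_{L^2}^2\,d\tau\le C\omega(L)\,\delta_j^2|B_j| .
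\end{equation}

To sum over $j$, fix an integer $N\ge1$ and separate the products $F_j\cdot F_l$ with $|j-l|\le N$ from the others:
\[
\|III\|_{L^2}^2\le(2N+1)\sum_j\|F_j\|_{L^2}^2+2\sum_j\|F_j\|_{L^1}\sum_{l>j+N}\|F_l\|_{L^\infty}.
\]
By \eqref{triv} and \eqref{gain}, the average of the right side over $[L,2L]$ is at most $C(N\omega(L)+2^{-N})\cE(U)$.

\medskip
Inserting the three estimates in \eqref{L2}, we arrive at
\[
\frac1L\int_L^{2L}\cE(\Phi_\tau U)\,d\tau\le C\big(\e+2^{-N}+N\omega(L)\big)\cE(U).
\]
We first choose $\e$ small and $N$ large, and then $L\ge\max\{1,L_\e\}$ large, so that the factor is at most $\frac12$. None of these choices depends on $U$. \qed

\subsection{Proof of Theorem \ref{relax}}
Put $\beta:=\frac12Le^{-2L}$ and $\kappa:=\beta/4\le\frac12$. For $U$ as in Proposition \ref{gap},
\begin{equation}\label{lap}
\int_0^\infty e^{-(1-\kappa)\tau}\cE(\Phi_\tau U)\,d\tau\le\Big(\frac1{1-\kappa}-\beta\Big)\cE(U)\le\Big(1-\frac\beta2\Big)\cE(U).
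\end{equation}

Now let $U=U_f$ and assume $\cI<\infty$. Then $\rho^\flat(\lambda^\flat)^2$ is integrable on $\T^d\times(0,T)$ for every $T$. By \eqref{qmom} with $q=2$,
\[
Y(T):=\int_0^Te^{\kappa t}\cE(U(t))\,dt<\infty .
\]
All fields in \eqref{renew} have mean $\bar U$, and Jensen's inequality gives
\[
\cE(U(t))\le e^{-t}\cE(U^\flat(t))+\int_0^te^{-(t-s)}\cE(\Phi_{t-s}U(s))\,ds .
\]
Multiply by $e^{\kappa t}$, integrate over $(0,T)$, and apply \eqref{lap} to $U(s)$. We get $Y(T)\le\cI+(1-\beta/2)Y(T)$, and hence
\begin{equation}\label{Y}
\int_0^\infty e^{\kappa t}\cE(U(t))\,dt\le\frac2\beta\,\cI .
\end{equation}

By Lemma \ref{stab}, \eqref{coer} and \eqref{far}, $\|M[U]-\bar M\|_{L^1}\le C\cE(U)^{1/2}$. Since $S_t\bar M=\bar M$, formula \eqref{mild} gives
\[
\|f(t)-\bar M\|_{TV}\le e^{-t}\|f_0-\bar M\|_{TV}+C\int_0^te^{-(t-s)}\cE(U(s))^{1/2}\,ds .
\]
The Cauchy--Schwarz inequality and \eqref{Y} prove (a).

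Suppose finally that $f_0$ has finite entropy. By \eqref{min}, $\cE(U^\flat(t))\le\cH(S_tf_0)=\cH(f_0)$, so $\cI\le2\cH(f_0)$. If $n=0$, then $f\le1$ by Theorem \ref{main} (c). Thus \eqref{min} applies to $f(t)$ in all cases and gives $\cH(f(t))\ge\cE(U(t))\ge0$. Jensen's inequality for $H(\cdot,v)$ in \eqref{mild}, together with \eqref{min} and \eqref{Y}, yields
\[
\cH(f(t))\le e^{-t}\cH(f_0)+\int_0^te^{-(t-s)}\cE(U(s))\,ds\le\Big(1+\frac4\beta\Big)e^{-\kappa t}\cH(f_0).
\]
This proves (b). \qed

\appendix
\section{Proof of Lemma \ref{lattice}: lattice sums}\label{app}

Let $\chi(w):=c(1-|w|^2)_+^{n/2}$. For $\rho>0$ we have $M[U](v)=r^n\chi((v-u)/r)$ and $r^{n+d}=a^{n+d}\rho$. The normalization of $M$ therefore reads
\[
a^{n+d}\intr(1,w)\chi(w)\,dw=(1,0).
\]

$\bullet$ Case $\rho\ge\e$: The points $w_k:=(v_k-u)/r$ form a translate of $h\Z^d$, where $h:=1/(r\tau)\le1/(a\e^\theta\tau)$. The function $(1,w)\chi(w)$ is compactly supported and Riemann integrable. So its Riemann sums converge as $h\to0$, uniformly over translates of the lattice. For $\tau$ larger than a number depending only on $\e,d,\gamma$, we thus have
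\[
a^{n+d}h^d\sum_k(1,w_k)\chi(w_k)=(1+e_0,e_1),\qquad|e_0|,|e_1|\le\e .
\]
Since $v_k=u+rw_k$, this means $\Sigma_\tau[U](z)-U=\rho\,(e_0,\ e_0u+re_1)$, which gives (i).

\medskip
$\bullet$ Case $\rho<\e$: A ball of radius $r$ contains at most $(2r\tau+1)^d$ of the points $v_k$. If $\tau\ge\e^{-\theta}$, then $r\le a\e^\theta$ and $\theta(n+d)=1$ give
\[
\Sigma^0_\tau[U](z)\le cr^n\Big(2r+\frac1\tau\Big)^d\le ca^n(2a+1)^d\,\e ,
\]
which is (ii). \qed

\end{document}
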